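\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\def\qed{\hfill $\blacksquare$}

\begin{document}

\title{\bf \Large A Direct Proof of Lu's Local Curvature Bound in Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note contains a short proof of P.~Lu's local curvature bound for the Ricci flow \cite{Lu}. The proof quotes no pseudolocality or $\epsilon$-regularity theorem and takes no limit of Ricci flows.
\end{abstract}

\noindent \textbf{1 Introduction}. The following estimate is stated, without a detailed proof, in \cite[Section 10.3]{Pe}. Here and below, Ricci flows are smooth and complete and have bounded curvature. No constant depends on that curvature bound.

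\begin{theorem}[Perelman] \label{thm P}
In each dimension $n$ there are $\epsilon,\delta>0$ for which the following holds. Consider a Ricci flow on $[0,(\epsilon r_0)^2]$. If the initial ball $B_{g(0)}(x_0,r_0)$ has $|\Rm|\le r_0^{-2}$ and at least $1-\delta$ times the Euclidean volume, then $|\Rm|\le(\epsilon r_0)^{-2}$ on $B_{g(t)}(x_0,\epsilon r_0)$ at every time $t$.
\end{theorem}

Perelman asked whether the volume hypothesis is needed. Lu \cite{Lu} showed that it cannot be omitted, and that any positive lower bound is enough.

\begin{theorem}[Lu] \label{thm main}
For every $n\ge2$ and $v_0>0$ there is $\epsilon_0=\epsilon_0(n,v_0)>0$ for which the following holds. Let $r_0>0$ and $0<\epsilon\le\epsilon_0$, and let $(M^n,g(t))$, $0\le t\le(\epsilon r_0)^2$, be a complete Ricci flow with bounded sectional curvature. If $x_0\in M$ satisfies
\[
|\Rm|(\cdot,0)\le r_0^{-2}\ \text{ on } B_{g(0)}(x_0,r_0),\qquad
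\Vol_{g(0)}B_{g(0)}(x_0,r_0)\ge v_0r_0^n,
\]
then $|\Rm|(x,t)\le(\epsilon_0r_0)^{-2}$ whenever $0\le t\le(\epsilon r_0)^2$ and $x\in B_{g(t)}(x_0,\epsilon_0r_0)$.
\end{theorem}

Lu's proof uses an iterated point picking, a division into three cases, and Perelman's pseudolocality theorem \cite[Theorem 10.1]{Pe}. A shorter deduction combines pseudolocality with B.-L.~Chen's interior estimate \cite[Theorem 3.1]{Ch}. In both, the main difficulty lies inside the pseudolocality theorem. (The preprint \cite{Hs} treats a modified statement without quoting that theorem.) Besides Perelman's proof of pseudolocality, detailed in \cite{KL,CTY}, there are proofs by Wang \cite{Wa}, by Chan, Ma and Zhang \cite{CMZ}, and by He and Yan \cite{HY}. Huang and Peng \cite{HP} have recently removed its bounded curvature assumption. Each of these proofs extracts a limit from a sequence of rescaled flows and applies a rigidity statement to it, either directly or through an $\epsilon$-regularity theorem as in \cite{HN,Ba}.

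We prove Theorem \ref{thm main} directly. The deepest result quoted is Perelman's differential Harnack inequality, which is also an ingredient of his proof of pseudolocality. There are two simplifications.

First, the limit and the rigidity statement are replaced by an integration by parts of the Bianchi identity (Lemma \ref{lem gap}). So we need no compactness theorem, no convergence of heat kernels, no local derivative estimates, and no noncollapsing at positive times. The same computation treats Lu's three cases together.

Second, a single solution $h$ of the heat equation localizes the entropy, selects the point of large curvature, and supplies the cutoff function there. So we need neither iterated point picking nor parabolic neighborhoods.

Several ingredients are borrowed. Playing the initial logarithmic Sobolev inequality against an entropy gap is Perelman's strategy, and Lemma \ref{lem small} adapts the last part of \cite[Section 10.1]{Pe}. Heat solutions are paired with the Harnack quantity in \cite[Section 9]{Pe} and \cite{CTY,HP}, and are used to build cutoff functions in \cite{BZ}. Maximizing a weighted curvature is a classical device, used with distance weights in \cite{Wa}. Step 1 of Lemma \ref{lem gap} is the computation of Lu's third case, with the gradient term retained. On an exact soliton the identity in Step 2 is well known \cite{Ca}, and Munteanu and Wang \cite{MW} used it to prove a gap theorem for shrinkers.

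Section 2 reduces Theorem \ref{thm main} to two lemmas, and Section 3 proves them. Section 4 comments on the hypotheses and the constants.

\vskip .2cm
\noindent \textbf{2 Proof of Theorem \ref{thm main}}. We may assume that $M$ is connected. The letters $C,C_0,C_1,\dots$ denote constants $\ge1$ that depend only on $n$, and $C$ may change from line to line. Write $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$.

Let the flow be defined on $[0,T]$. Given $(\bar x,\bar t)$ with $\bar t>0$, put $\tau=\bar t-t$ and let $u=(4\pi\tau)^{-n/2}e^{-f}$ be the conjugate heat kernel based at $(\bar x,\bar t)$. Thus $\Box^*u=0$, and $d\nu_t=u\,d\mu_{g(t)}$ are probability measures that converge to the point mass at $\bar x$ as $t\to\bar t$. Set
\[
S=\Ric+\nabla^2f-\frac{g}{2\tau},\qquad
v=\big(\tau(2\Delta f-|\nabla f|^2+R)+f-n\big)u .
\]
We use the following standard facts.

\vskip .1cm
\noindent (A) \emph{Heat equation} (see \cite[Chapters 24 and 26]{CCG} and \cite{CTY}). For $0\le h_0\in C_c^\infty(M)$, the bounded solution of $\Box h=0$ with initial value $h_0$ is given by $h(\bar x,\bar t)=\int h_0\,d\nu_0$. It is the increasing limit of the Dirichlet solutions on a smooth exhaustion of $M$, and it tends to zero at spatial infinity, uniformly in $t$. Also $|\nabla h|\le\sup|\nabla h_0|$, by the maximum principle and $\Box|\nabla h|^2=-2|\nabla^2h|^2$ (see also \cite[Lemma 3.1]{HP}).

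\vskip .1cm
\noindent (B) \emph{Harnack inequality} (\cite[Proposition 9.1 and Corollary 9.3]{Pe}, \cite[Section 7]{CTY}). On $M\times[0,\bar t)$ we have $\Box^*v=-2\tau|S|^2u$ and $v\le0$. (The bounds on derivatives of curvature assumed in \cite{CTY} hold on $[s,\bar t]$ for each $s>0$ by Shi's global estimates, and the case $t=0$ follows by continuity.)

\vskip .1cm
\noindent (C) \emph{Distance function} (\cite[Lemma 8.3(a)]{Pe}). Let $d=d_{g(t)}(x_0,\cdot)$ and $K\ge0$. If $\Ric\le(n-1)K$ on $B_{g(t)}(x_0,s)$ at time $t$, then $\Box d\ge-(n-1)(\frac23Ks+s^{-1})$ in the barrier sense wherever $d\ge s$ at that time.

\vskip .1cm
For $\delta\in(0,\frac12]$, call the flow \emph{$\delta$-normalized} if $T\le\delta$ and a chart identifies a neighborhood $\Omega$ of $x_0$ with the unit ball of $\mathbb R^n$, so that $x_0=0$ and
\begin{equation} \label{eq chart}
g_{\rm Euc}\le g(0)\le(1+\delta)g_{\rm Euc},\qquad |\Rm|(\cdot,0)\le1\qquad\text{on }\Omega .
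\end{equation}
For such a flow fix $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$, $|\nabla\psi|_{g(0)}\le2$, and $\psi=1$ on $\{|x|\le\frac14\}$. Let $h$ be the solution in (A) with $h_0=\psi^2$. Then
\begin{equation} \label{eq h}
0\le h\le1,\qquad |\nabla h|\le4,\qquad h(\cdot,0)=1\ \text{ on } B_{g(0)}(x_0,\tfrac14).
\end{equation}
The main point is that the curvature is bounded wherever $h$ is close to $1$.

\begin{proposition} \label{prop}
There are $\delta\in(0,\frac12]$ and $\Lambda\ge64$, depending only on $n$, such that every $\delta$-normalized flow satisfies
\[
(h-1+\delta)_+^2\,|\Rm|\le\Lambda\qquad\text{on } M\times[0,T].
\]
\end{proposition}

\noindent \textbf{Proof of Theorem \ref{thm main}}. Take $\delta$ and $\Lambda$ from Proposition \ref{prop}, and put
\[
r=\frac{\delta}{2\sqrt\Lambda}\le\frac{\delta}{16},\qquad \epsilon_1=r\sqrt{\frac{\delta}{32n}} .
\]
By Cheeger, Gromov and Taylor \cite[Section 4]{CGT}, the hypotheses imply that the injectivity radius of $g(0)$ at $x_0$ is at least $\iota r_0$, where $\iota=\iota(n,v_0)\in(0,1]$. Choose $\rho=\rho(n,v_0)\in(0,\iota]$ with $\sinh^2\rho\le(1+\delta)\sin^2\rho$, and set $\epsilon_0=\epsilon_1\sin\rho$.

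Rescale the flow parabolically so that the length $r_0\sin\rho$ becomes $1$. The new flow is defined on $[0,T]$ with $T\le\epsilon_1^2\le\delta$. By the Rauch comparison theorem, normal coordinates on the original ball $B_{g(0)}(x_0,\rho r_0)$, dilated to the unit ball, satisfy (\ref{eq chart}). So the new flow is $\delta$-normalized. Since $\epsilon_1\le r$, it is enough to show for all $t\in[0,T]$ that
\begin{equation} \label{eq goal}
|\Rm|(\cdot,t)\le r^{-2}\qquad\text{on } B_{g(t)}(x_0,r).
\end{equation}

Let $t_1\le T$ be the largest time such that $h(x_0,t)\ge1-\delta/4$ on $[0,t_1]$. For $t\le t_1$, (\ref{eq h}) gives $h\ge1-\delta/2$ on $B_{g(t)}(x_0,r)$, so Proposition \ref{prop} gives (\ref{eq goal}). It remains to see that $t_1=T$.

Where $t\le t_1$ and $0<d<r$, fact (C) with $s=d$ and $K=r^{-2}$ yields
\[
\Box d^2=2d\,\Box d-2\ge-\tfrac{10}{3}(n-1)-2>-4n
\]
in the barrier sense. At $x_0$ we have $\Box d^2=-2n$. Hence the function $r^2(1-h)-d^2-4nt$ on $M\times[0,t_1]$ has no maximum with $d<r$ and $t>0$. By (\ref{eq h}) it is nonpositive where $d\ge r$ or $t=0$, so it is nonpositive everywhere. Evaluating at $(x_0,t_1)$ gives $1-h(x_0,t_1)\le4n\epsilon_1^2/r^2=\delta/8$. By continuity $t_1=T$. \qed

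\vskip .2cm
\noindent \textbf{Proof of Proposition \ref{prop}}. Let $C_0$ and $\beta$ be the constants of Lemmas \ref{lem small} and \ref{lem gap} below. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$, and put
\[
\delta=\frac{\min\{1,\beta\}}{2C_0},\qquad \Lambda=16\sup\big((\eta')^2+|\eta''|\big)\ge64,\qquad \phi=h-1+\delta .
\]
By (A) the set $\{\phi\ge0\}$ is compact, so $\phi_+^2|\Rm|$ attains its maximum on $M\times[0,T]$ at some $(\bar x,\bar t)$. Let $a=\phi_+(\bar x,\bar t)$ and $Q=|\Rm|(\bar x,\bar t)$, and suppose that $a^2Q>\Lambda$.

Since $a\le1$, we have $Q>2$. At time zero the set $\{\phi>0\}$ lies in $\Omega$, where $|\Rm|\le1<Q/2$. In particular $\bar t>0$. The function $\chi=\eta(\phi/a)$ has compact support and equals $1$ at $(\bar x,\bar t)$. Since $\Box\phi=0$ and $|\nabla\phi|\le4$,
\[
|\nabla\chi|^2+|\Box\chi|\le\Lambda a^{-2}<Q .
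\]
Where $\chi>0$ we have $\phi>a/2$, and therefore $|\Rm|\le4Q$ and $2h\ge1$. Both lemmas now apply at $(\bar x,\bar t)$, and they give the contradiction
\[
\beta\le\int_0^{\bar t}\!\!\int_{\{\chi>0\}}\tau|S|^2\,d\nu_t\,dt
\le\int_0^{\bar t}\!\!\int_M2\tau|S|^2h\,d\nu_t\,dt\le C_0\delta\le\frac\beta2 .
\]
This proves the proposition. \qed

\vskip .2cm
\noindent \textbf{3 Proof of two technical lemmas}. The first lemma says that $S$ is small on average if $h$ is close to $1$ at the base point.

\begin{lemma} \label{lem small}
There is $C_0=C_0(n)$ for which the following holds. If the flow is $\delta$-normalized with $\delta\le1/C_0$, and if $\bar t>0$ and $h(\bar x,\bar t)\ge1-\delta$, then
\[
\int_0^{\bar t}\!\!\int_M2\tau|S|^2h\,d\nu_t\,dt\le C_0\delta .
\]
\end{lemma}

\noindent {\sl Proof.} \emph{Step 1 (Reduction to time zero).} Let $h_k\uparrow h$ be the Dirichlet solutions on a smooth exhaustion $M_k\supset\operatorname{supp}\psi$, with $M_k=M$ if $M$ is compact. By (B) and Green's formula,
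\[
\frac{d}{dt}\int_{M_k}h_kv\,d\mu=\int_{M_k}2\tau|S|^2h_k\,d\nu_t+\int_{\partial M_k}v\,\partial_Nh_k ,
\]
where $N$ is the outward normal. The boundary term is nonnegative, because $v\le0$ and $\partial_Nh_k\le0$. Integrate over $[0,t']$, use $v(\cdot,t')\le0$, and let $t'\to\bar t$ and $k\to\infty$. This gives
\[
\int_0^{\bar t}\!\!\int_M2\tau|S|^2h\,d\nu_t\,dt\le-\int_M\psi^2v(\cdot,0)\,d\mu_{g(0)} .
\]

From now on $t=0$, so $\tau=\bar t\le\delta$ and $h=\psi^2$. Put $w=\psi\sqrt u$ and, where $w>0$,
\[
G=n+\log\big((4\pi\tau)^{n/2}w^2\big)=n-f+\log h .
\]
As usual $0\log0=0$. Integrating the term containing $\Delta f$ by parts, we get
\begin{equation} \label{eq split}
\begin{split}
-\int\psi^2v\,d\mu={}&\int\big(w^2G-4\tau|\nabla w|^2\big)d\mu\\
&+\int\big(4\tau|\nabla\psi|^2-\tau Rh-h\log h\big)d\nu_0 .
\end{split}
\end{equation}
We have $-h\log h\le1-h$ and $\int(1-h)\,d\nu_0=1-h(\bar x,\bar t)\le\delta$. So the second integral on the right is at most $C\delta$.

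\emph{Step 2 (Comparison with Euclidean space).} Regard $w$ as a function in $C_c^\infty(\mathbb R^n)$, and let $I=\int|\partial w|^2dx$ be its Euclidean Dirichlet integral. By (\ref{eq chart}),
\[
dx\le d\mu\le(1+C\delta)\,dx\ \text{ on }\Omega,\qquad \int w^2dx\le1,\qquad \int|\nabla w|^2d\mu\ge(1-\delta)I .
\]
Since $\int w^2dx\le1$, the Euclidean logarithmic Sobolev inequality \cite{Gr} and the Gagliardo--Nirenberg inequality \cite{Nir} give, for every $s>0$,
\[
\int w^2\Big(n+\log\big((4\pi s)^{n/2}w^2\big)\Big)dx\le4sI,\qquad \int w^{2+4/n}dx\le CI .
\]
Take $s=\theta\tau$ with $0<\theta<1$. From $\log y\le\frac n2y^{2/n}$ we have $G_+\le n+2\pi n\tau w^{4/n}$. Therefore
\begin{align*}
\int w^2G\,d\mu&\le\int w^2G\,dx+C\delta\int w^2G_+\,dx\\
&\le4\theta\tau I+\frac n2\log\frac1\theta+C_1\delta(1+4\tau I).
\end{align*}
Choose $\theta=1-(C_1+1)\delta$, which is at least $\frac12$ if $C_0\ge2(C_1+1)$. The terms containing $I$ then add up to $4\tau(1-\delta)I\le4\tau\int|\nabla w|^2d\mu$. So the first integral on the right of (\ref{eq split}) is also at most $C\delta$. \qed

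\vskip .2cm
The second lemma says that $S$ is not small on average if the curvature at the base point is nearly maximal and has grown since time zero. It has no volume hypothesis.

\begin{lemma} \label{lem gap}
There is $\beta=\beta(n)>0$ for which the following holds. Let $\bar t>0$ and $Q=|\Rm|(\bar x,\bar t)>0$. Let $\chi:M\times[0,\bar t]\to[0,1]$ be smooth with compact support, and assume:

\noindent (I) $\chi(\bar x,\bar t)=1$ and $|\nabla\chi|^2+|\Box\chi|\le Q$;

\noindent (II) $|\Rm|\le4Q$ where $\chi>0$;

\noindent (III) $|\Rm|(\cdot,0)\le Q/2$ where $\chi(\cdot,0)>0$.

\noindent Then
\[
\int_0^{\bar t}\!\!\int_{\{\chi>0\}}\tau|S|^2\,d\nu_t\,dt\ge\beta .
\]
\end{lemma}

\noindent {\sl Proof.} The statement is scale invariant, so let $Q=1$. Let $\|\cdot\|$ be the $L^2(\nu_t)$ norm over $\{\chi(\cdot,t)>0\}$. Define three functions of $\tau\in(0,\bar t]$ by
\[
U=\|\chi\Rm\|^2,\qquad D=1+\|\chi\nabla\Rm\|^2,\qquad \sigma=\|S\| .
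\]

\emph{Step 1 (The curvature persists backward in time).} The evolution inequality $\Box|\Rm|^2\le-2|\nabla\Rm|^2+C|\Rm|^3$, together with (I) and (II), gives
\[
\Box\big(\chi^2|\Rm|^2\big)\le-2\chi^2|\nabla\Rm|^2+32\chi|\nabla\Rm|+C\le C-\chi^2|\nabla\Rm|^2 .
\]
Hence $dU/dt=\int\Box(\chi^2|\Rm|^2)\,d\nu_t\le C_2-D$. Since $U\to1$ as $\tau\to0$,
\[
U(\tau)\ge1-C_2\tau+\int_0^\tau D .
\]
Put $c=1/(2C_2)$. By (III) we have $U\le\frac14$ at $\tau=\bar t$, so $\bar t>c$. By (II) we have $U\le16$ throughout. Therefore
\begin{equation} \label{eq persist}
U\ge\frac12\ \text{ on }(0,c],\qquad \int_0^cD\,d\tau\le16 .
\end{equation}

\emph{Step 2 (An estimate on one time slice).} We claim that
\begin{equation} \label{eq claim}
U\le C\sqrt{\tau D}\qquad\text{whenever } \tau\le c \text{ and } \sigma\le\tau .
\end{equation}
Fix such a $\tau$, and recall that $\tau\le1\le D$. We integrate by parts with the formula $\int\operatorname{div}Y\,d\nu=\int\langle Y,\nabla f\rangle\,d\nu$, valid for compactly supported $Y$. The definition of $S$ and (II) give the first two of the bounds
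\begin{equation} \label{eq f}
\Big\|\nabla^2f-\frac g{2\tau}\Big\|\le C,\qquad \|\nabla^2f\|\le\frac C\tau,\qquad \|\chi\nabla f\|\le\frac C{\sqrt\tau} .
\end{equation}
For the third, take $Y=\chi^2\nabla f$ to get $\|\chi\nabla f\|^2\le C/\tau+2\|\chi\nabla f\|$.

We use the sign convention $R_{ik}=R_{ijkj}$ in an orthonormal frame. The Ricci identity and the contracted second Bianchi identity give
\[
\nabla_iS_{jk}-\nabla_jS_{ik}=R_{ijkl}\nabla_lf-\nabla_lR_{ijkl} .
\]
Multiply by a compactly supported tensor $A_{ijk}=-A_{jik}$ and integrate by parts:
\begin{equation} \label{eq key}
\int R_{ijkl}\nabla_lA_{ijk}\,d\nu=2\int S_{jk}\big(A_{ijk}\nabla_if-\nabla_iA_{ijk}\big)\,d\nu .
\end{equation}
We apply this with
\[
A_{ijk}=\chi^2R_{ijkm}X_m,\qquad X=\frac{\nabla f}{1+q},\qquad q=\tau^2|\nabla f|^2 .
\]
Here $\nabla_lX_m=P_{mp}\nabla_l\nabla_pf$, where $P$ is symmetric with eigenvalues $1/(1+q)$ and $(1-q)/(1+q)^2$. These lie in $[-1,1]$ and differ from $1$ by at most $3q$. Thus
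\begin{gather*}
|X|\le\min\{|\nabla f|,\tau^{-1}\},\qquad |\nabla X|\le|\nabla^2f|,\\
\Big|\nabla X-\frac g{2\tau}\Big|\le\Big|\nabla^2f-\frac g{2\tau}\Big|+C\tau|\nabla f|^2 .
\end{gather*}
By (\ref{eq f}), the last inequality gives $\int\chi^2|\nabla X-\frac{g}{2\tau}|\,d\nu\le C$. Also
\[
\nabla_lA_{ijk}=\chi^2R_{ijkm}\nabla_lX_m+\nabla_l(\chi^2R_{ijkm})X_m ,
\]
and $|\nabla(\chi^2\Rm)|\le\chi F$, where $F=8+\chi|\nabla\Rm|$ satisfies $\|F\|\le9\sqrt D$.

Using $|X|\le|\nabla f|$, we find that the left side of (\ref{eq key}) is at least
\[
\frac U{2\tau}-C-C\|F\|\,\|\chi\nabla f\|\ge\frac U{2\tau}-C\sqrt{D/\tau} .
\]
Using $|X|\le\tau^{-1}$ and $\sigma\le\tau$, we find that the right side is at most
\[
C\sigma\Big(\frac{\|\chi\nabla f\|}\tau+\|\nabla^2f\|+\frac{\|F\|}\tau\Big)\le C\sqrt{D/\tau} .
\]
This proves (\ref{eq claim}).

\emph{Step 3 (Integration in time).} Let $0<\tau\le c$. If $\sigma\le\tau$, then (\ref{eq persist}) and (\ref{eq claim}) give $1/\tau\le C_3D$. If $\sigma>\tau$, then $1/\tau\le\sigma^2/\tau^3$. In either case
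\[
\frac1\tau\le C_3D+\frac{\sigma^2}{\tau^3} .
\]
Integrate over $[b,c]$, where $b=c\,e^{-16C_3-1}$. By (\ref{eq persist}),
\[
16C_3+1\le16C_3+b^{-4}\int_b^c\tau\sigma^2\,d\tau .
\]
So the lemma holds with $\beta=b^4$. \qed

\vskip .2cm
\noindent \textbf{4 Two remarks}. The first concerns the hypotheses. The examples in \cite[Section 4]{Lu}, one of them based on an idea of Topping, show that the theorem fails without the volume bound and fails without completeness. In the proof above, the volume bound serves only to produce the chart (\ref{eq chart}). Completeness and bounded curvature provide (A), (B), (C) and the compactness of $\{d\le r\}$.

The second concerns the constants. No compactness argument enters the choice of $\beta$, $\delta$, $\Lambda$ or $\epsilon_1$, so they can be computed from $n$. One may take $\rho$ to be the smaller of $\iota$ and a dimensional constant. Then $\epsilon_0$ is at least a computable dimensional multiple of the Cheeger--Gromov--Taylor constant $\iota(n,v_0)$. Theorem \ref{thm P} follows by taking $v_0$ to be half the volume of the Euclidean unit ball.

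\end{document}
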